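\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{dfn}{Definition}[section]
\newtheorem{lem}[dfn]{Lemma}
\newtheorem{prp}[dfn]{Proposition}
\newtheorem{thm}[dfn]{Theorem}
\newtheorem{rmk}[dfn]{Remark}
\newtheorem{fac}[dfn]{Fact}
\newtheorem*{thmA}{Theorem \ref{thm:recognition}}
\newtheorem*{thmB}{Theorem \ref{thm:dimension}}
\newtheorem*{thmC}{Theorem \ref{thm:polyhedra}}
\newtheorem*{thmD}{Theorem \ref{thm:partitions}}

\newcommand{\R}{\mathbb{R}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\bH}{\mathbb{H}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\ul}{\underline}

\title{The topology of $M$-polyfolds}
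\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine which topological spaces underlie $M$-polyfolds whose tangent spaces all have the same dimension $n$. For $n=\infty$ they are the Polish absolute neighborhood retracts with the disjoint cells property. For $n<\infty$ they are the Polish absolute neighborhood retracts obtained by adding a $Z$-set to a smooth $n$-manifold. When the dimension varies, we prove that the covering dimension is the supremum of the dimensions of the tangent spaces, that a finite dimensional $M$-polyfold is a smooth manifold on an open dense subset, and that every locally finite polyhedron is an $M$-polyfold. We also prove that every $M$-polyfold has sc-smooth partitions of unity.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The Fredholm theory with which Hofer-Wysocki-Zehnder regularize moduli spaces of pseudoholomorphic curves \cite{HWZsc,HWZgw,HWZbook} takes place on spaces called $M$-polyfolds; \cite{FFGW} is a survey. An $M$-polyfold is glued together from sc-retracts, the images of sc-smooth maps $r$ with $r\circ r=r$. With classical smoothness in place of sc-smoothness this definition would produce only manifolds. In sc-calculus it produces more, and the extra room is used to put nodal and smooth curves into one chart.

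How much more has remained unclear. On one side there are examples: sc-retracts whose dimension jumps, such as an open disk with an arc attached to its rim, are constructed in \cite[Sec.~1.2]{HWZsc}, and further examples of this kind appear in \cite{ACSP,AFOV}. On the other side, the image of an sc$^+$-retraction, which gains a level of regularity, is a finite dimensional manifold \cite{HWZbook}. General sc-retractions are harder to analyze, because the inverse function theorem fails in sc-calculus \cite{FZW}. We know of no earlier topological characterization of $M$-polyfolds, and of no earlier example of a compact absolute retract that is not one. Even the existence of sc-smooth partitions of unity, known for Hilbert models \cite{HWZbook}, is recorded as an open problem in \cite[Sec.~1]{ACSP}.

In this paper we solve the recognition problem for $M$-polyfolds whose tangent spaces all have the same dimension. The infinite dimensional case includes the spaces of maps used in Gromov-Witten theory \cite{HWZgw}. We also give obstructions and constructions for varying dimension, and we settle the problem on partitions of unity. Section~\ref{subsec:results} contains the statements and Section~\ref{subsec:applications} some consequences.

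\subsection{Results and outline}\label{subsec:results}

We take $M$-polyfolds to be separable, which is automatic for each connected component. Manifolds and $M$-polyfolds have no boundary unless we say so. An $M$-polyfold $X$ has \emph{pure dimension} $n\in\{0,1,\ldots,\infty\}$ if $\dim T_xX=n$ at every smooth point $x\in X_\infty$.

A space is \emph{Polish} if it is separable and completely metrizable, and ANR stands for absolute neighborhood retract for metrizable spaces. Write $I=[0,1]$. A space $X$ has the \emph{disjoint cells property} if, for every $k\geq0$, any two maps $I^k\to X$ can be uniformly approximated by maps with disjoint images. A closed subset $Z\subset X$ is a \emph{$Z$-set} if, for every $k\geq0$, any map $I^k\to X$ can be uniformly approximated by maps into $X\setminus Z$.

Our main theorem should be compared with two classical results.

\begin{fac}\label{fac:cartan} {\bf (Smooth retracts, \cite{Cartan})}
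The image of a $C^\infty$ retraction of an open subset of a Banach space is a submanifold.
\end{fac}

\begin{fac}\label{fac:cube} {\bf (Recognition of Hilbert cube manifolds, \cite{Tor80})}
A locally compact Polish space is locally homeomorphic to the Hilbert cube $I^{\mathbb N}$ if and only if it is an ANR with the disjoint cells property.
\end{fac}

Below, $X^1$ is the $M$-polyfold obtained from $X$ by discarding level $0$.

\begin{thmA} {\bf (Recognition in pure dimension)}
Let $X$ be a separable metrizable space.
\begin{enumerate}
\item[(I)] $X$ admits an $M$-polyfold structure of pure dimension $\infty$ if and only if it is a Polish ANR with the disjoint cells property.
\item[(II)] $X$ admits an $M$-polyfold structure of pure dimension $n<\infty$ if and only if it is a Polish ANR containing a $Z$-set whose complement is homeomorphic to a smooth $n$-manifold.
\item[(III)] The structure can then be given by one sc-retract in an sc-Hilbert space, with $X^1$ sc-diffeomorphic to an open subset of an sc-Hilbert space in case (I) and to the given manifold in case (II).
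\end{enumerate}
\end{thmA}

The next two theorems allow the dimension to vary. We write $\dim X$ for covering dimension. A point of an $M$-polyfold is \emph{regular} if it has a neighborhood sc-diffeomorphic to an open subset of some $\R^n$.

\begin{thmB} {\bf (Dimension and regular points)}
Let $X$ be a nonempty $M$-polyfold.
\begin{enumerate}
\item[(I)] $\dim X=\sup\{\dim T_xX \mid x\in X_\infty\}$.
\item[(II)] If $\dim X<\infty$, then the regular points are open and dense in $X$.
\end{enumerate}
\end{thmB}

\begin{thmC} {\bf (Polyhedra are $M$-polyfolds)}
The realization $|K|$ of a countable locally finite simplicial complex has an $M$-polyfold structure in which every level is $|K|$ with its usual topology. The dimension of $T_x|K|$ is that of the open simplex containing $x$, and simplicial maps are sc-smooth.
\end{thmC}

The last theorem needs no assumption on the dimension or on the model spaces.

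\begin{thmD} {\bf (Partitions of unity)}
Every open cover of an $M$-polyfold, possibly with boundary and corners, has a subordinate sc-smooth partition of unity.
\end{thmD}

\begin{rmk}
The necessary conditions in Theorem~\ref{thm:recognition} hold on every level $X_m$, since a shift does not change the dimensions of the tangent spaces. Allowing tame boundary and corners gives no new spaces; see Remark~\ref{rmk:boundary}. For varying dimension we do not obtain a characterization. For instance, we do not know whether every topological manifold is an $M$-polyfold.
\end{rmk}

Section~\ref{sec:calculus} gives criteria for sc-smoothness. Section~\ref{sec:local} derives the local restrictions on sc-retracts by composing the retraction with linear maps to finite dimensional spaces, where transversality arguments and the normal form of \cite{Fil} are available. In Section~\ref{sec:param} we map an sc-manifold to a given ANR $X$ so that level $1$ is mapped injectively. In Section~\ref{sec:recognition} we replace level $0$ of that sc-manifold by $X$ while keeping the higher levels. Sections~\ref{sec:polyhedra} and~\ref{sec:partitions} treat polyhedra and partitions of unity.

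\subsection{Applications}\label{subsec:applications}

\subsubsection{Infinite dimensions}
By Fact~\ref{fac:cube} and Theorem~\ref{thm:recognition}, the locally compact $M$-polyfolds of pure dimension $\infty$ are, as topological spaces, exactly the Hilbert cube manifolds. In particular, compact ones exist. On the other hand, constant dimension does not rescue Fact~\ref{fac:cartan}, even topologically. The convex set $\{x\in I^{\mathbb N}\mid x_1>0\}\cup\{0\}$ is a Polish ANR with the disjoint cells property. It is therefore a connected $M$-polyfold of pure dimension $\infty$, and it is locally compact at all points but one.

\subsubsection{Finite dimensions}
A topological manifold has no nonempty $Z$-sets, by a degree argument. So it is an $M$-polyfold of pure dimension if and only if it is smoothable. By Theorem~\ref{thm:polyhedra}, every triangulable manifold is an $M$-polyfold. By Theorem~\ref{thm:dimension}, a finite dimensional $M$-polyfold whose homeomorphism group is transitive is a topological manifold. The same theorem shows that Wa\.zewski's universal dendrite \cite[Ch.~X]{Nadler}, a compact $1$-dimensional absolute retract with dense branch points, has no $M$-polyfold structure at all.

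\subsubsection{Cutoff functions}
Several results of \cite{HWZbook} assume that an $M$-polyfold has sc-smooth bump functions or partitions of unity. By Theorem~\ref{thm:partitions} these assumptions always hold, including for models such as the scale $C^m(S^1)$, whose level $0$ has no classical $C^1$ bump function.

\section{Sc-calculus: criteria for sc-smoothness}\label{sec:calculus}

We fix notation, following \cite[Ch.~1]{HWZbook}, and then prove three lemmas that will be used to check sc-smoothness.

An \emph{sc-Banach space} $\bE$ is a sequence of Banach spaces $E_0\supset E_1\supset\cdots$, with norms $|\cdot|_m$, such that the inclusions are compact and $E_\infty=\bigcap_mE_m$ is dense in each level. All levels are therefore separable. If they are Hilbert spaces, $\bE$ is an \emph{sc-Hilbert space}. Topological terms refer to level $0$ unless another level is named. For $U\subset E_0$ put $U_m=U\cap E_m$, and let $U^l$ be the shift with levels $U_{l+m}$.

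Let $U$ be open. A map $f:U\to\bF$ is sc$^0$ if it restricts to continuous maps $U_m\to F_m$. It is sc$^1$ if moreover $f:U_1\to F_0$ is Fr\'echet differentiable, each differential $D_uf$ extends to a bounded operator $E_0\to F_0$, and
$$Tf:U^1\times\bE\to\bF^1\times\bF,\qquad Tf(u,v)=(f(u),D_uf(v))$$
is sc$^0$. It is sc$^{p+1}$ if $Tf$ is sc$^p$. These classes are preserved by composition and by shifts. We use two comparisons with classical calculus \cite[Props.~1.7, 1.8]{HWZbook}.
\begin{itemize}
\item If $f$ is sc-smooth, then $f:U_{m+l}\to F_m$ is $C^l$. So on a finite dimensional subspace of $E_\infty$ it is $C^\infty$ into every level.
\item If $f:U_{m+l}\to F_m$ is $C^{l+1}$ for all $m,l\geq0$, then $f$ is sc-smooth. This covers $C^\infty$ functions on open subsets of $E_0$, curves that are $C^\infty$ in every level, addition, and scalar multiplication.
\end{itemize}

\begin{lem}\label{lem:locality} {\bf (Locality on level $1$)}
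Let $f:U\to F_0$ be continuous. Suppose that every point of $U_1$ has a neighborhood in $U_1$ on which $f$ agrees with an sc-smooth map defined on an open subset of $\bE$. Then $f$ is sc-smooth.
\end{lem}
\begin{proof}
Continuity on level $0$ is assumed. All other conditions in the definition of sc$^1$ are local in $U_1$, so $f$ is sc$^1$. If $f=g$ on an open subset $N$ of $U_1$, then $D_uf=D_ug$ for $u\in N$, by density of $E_1$ in $E_0$. So $Tf=Tg$ on the open subset $N\times\bE$ of $U^1\times\bE$. Hence $Tf$ is sc-smooth.
\end{proof}

The next lemma weakens the case $l=0$ of the second comparison above.

\begin{lem}\label{lem:criterion}
Let $f:U\to\bF$ be sc$^1$, and suppose that $f:U_{m+l}\to F_m$ is $C^{l+1}$ for all $m\geq0$ and $l\geq1$. Then $f$ is sc-smooth.
\end{lem}
\begin{proof}
For $k\geq1$ define
$$G_k:U^k\times\bE^{k-1}\times\cdots\times\bE^{k-1}\to\bF,\qquad G_k(u,v_1,\ldots,v_k)=D^k_uf(v_1,\ldots,v_k).$$
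The map $G_1$ is sc$^0$ because $f$ is sc$^1$. For $k\geq2$ the map $G_k$ is sc$^0$ by the hypothesis with $l=k-1$. By the hypothesis with $l=k$, it is differentiable from level $1$ of its domain to $F_0$, and its derivative in the direction $(\dot u,\dot v_1,\ldots,\dot v_k)$ is
$$G_{k+1}(u,v_1,\ldots,v_k,\dot u)+\sum_iG_k(u,v_1,\ldots,\dot v_i,\ldots,v_k).$$
On level $m$ of the domain of $TG_k$ we have $u\in U_{m+k+1}$, $v_i,\dot u\in E_{m+k}$, and $\dot v_i\in E_{m+k-1}$. So each term is evaluated on level $m$ of its own domain. Thus all $G_k$ are sc$^1$, and if all of them are sc$^p$, then all of them are sc$^{p+1}$. In particular $G_1$ is sc-smooth. Since $Tf=(f|_{U^1},G_1)$, induction shows that $f$ is sc$^p$ for every $p$.
\end{proof}

\begin{lem}\label{lem:flat}
Let $f$ be a continuous map from an open subset of a Banach space to a Banach space, with zero set $Z$. Suppose that $f$ is $C^k$ off $Z$, and that $D^i_uf\to0$ for $1\leq i\leq k$ whenever $u\notin Z$ tends to a point of $Z$. Then $f$ is $C^k$, and these derivatives vanish on $Z$.
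\end{lem}
\begin{proof}
For $z\in Z$ and a nearby $u\notin Z$, let $z'$ be the point of $[z,u]\cap Z$ closest to $u$. The mean value inequality on $[z',u]$ gives $|f(u)|=o(|u-z|)$. So $D_zf=0$, and $Df$ is continuous. Repeat the argument with $Df,\ldots,D^{k-1}f$ and the same set $Z$.
\end{proof}

\section{Sc-retracts: the local topology}\label{sec:local}

Here we find the restrictions that tangent spaces put on the topology of a chart, and deduce Theorem~\ref{thm:dimension}.

Throughout, $U\subset\bE$ is open, $r:U\to U$ is sc-smooth with $r\circ r=r$, and $\cO=r(U)$ is the corresponding \emph{sc-retract}. A map $f$ on $\cO$ is sc-smooth if $f\circ r$ is. Open subsets of sc-retracts are sc-retracts. An \emph{$M$-polyfold} is a paracompact Hausdorff space with an atlas of sc-retracts and sc-smooth transition maps \cite[Ch.~2]{HWZbook}. The set $\cO$ is a closed retract of $U$, hence a Polish ANR. Complete metrizability and the ANR property are local for paracompact Hausdorff spaces (see \cite{Hu} for the latter), so \emph{every $M$-polyfold is a Polish ANR}.

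The tangent space at $x\in\cO_\infty$ is $T_x\cO=D_xr(E_0)$. The chain rule gives
\begin{equation}\label{eq:image}
D_ur(E_0)\subset T_{r(u)}\cO\qquad\text{for }u\in U_\infty.
\end{equation}
Since $E_\infty$ is dense, $\dim T_x\cO\geq k$ holds if and only if there are a $k$-dimensional subspace $P\subset E_\infty$ and a bounded linear map $\lambda:E_0\to\R^k$ such that $\lambda\circ D_xr|_P$ is invertible.

\begin{fac}\label{fac:normalform} {\bf (Submersions to $\R^n$, \cite[Lem.~2.3]{Fil})}
Let $0\in U$ and let $f:U\to\R^n$ be sc-smooth with $f(0)=0$ and $D_0f$ surjective. Then there are an sc-Banach space $\mathbb K$, open balls $D\subset\R^n$ and $V\subset\mathbb K$ around $0$, and an sc-diffeomorphism $\Psi$ from $D\times V$ onto an open subset $N$ of $U^1$, such that $\Psi(0,0)=0$ and $f(\Psi(p,v))=p$.
\end{fac}

This describes $f$ only on level $1$. In the next proof a connectedness argument takes us back to level $0$.

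\begin{lem}\label{lem:regular} {\bf (Points of maximal dimension are regular)}
Suppose that $\dim T_y\cO\leq n<\infty$ for all $y\in\cO_\infty$, with equality at $x\in\cO_\infty$. Then a neighborhood of $x$ in $\cO$ is sc-diffeomorphic to an open subset of $\R^n$.
\end{lem}
\begin{proof}
Translate so that $x=0$. Choose a bounded linear map $\lambda:E_0\to\R^n$ that is invertible on $T_0\cO$, and apply Fact~\ref{fac:normalform} to $f=\lambda\circ r$. At a smooth point $u\in N$, the space $\ker D_uf$ has codimension $n$. It contains $\ker D_ur$, which has codimension at most $n$ by \eqref{eq:image}. So the two kernels agree. For $v\in V_\infty$ the function $f$ is constant along the path $t\mapsto\Psi(p,tv)$, and therefore so is $r$. By density, $r(\Psi(p,v))=s(p):=r(\Psi(p,0))$ for all $v\in V$. The map $s$ is sc-smooth, and
$$\lambda\circ s=\id_D,\qquad y=s(\lambda(y))\quad\text{for }y\in\cO\cap N.$$

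Choose an open ball $D'$ around $0$ with $\overline{D'}\subset D$ and $s(\overline{D'})\subset N$. Then $s(D')=\cO\cap N\cap\lambda^{-1}(D')$ is open in $\cO_1$, and $s(\overline{D'})$ is compact in every level. The compact set $s(\partial D')$ does not contain $0$. So there is a ball $B\subset U$ around $0$ in $E_0$ with $r(B)\cap s(\partial D')=\emptyset$. The set $r(B_1)$ is connected in $\cO_1$, and it meets $s(D')$ in a nonempty subset that is relatively open and closed. Hence $r(B_1)\subset s(D')$. By density $r(B)\subset s(\overline{D'})$, so $\cO\cap B\subset s(D')$. It follows that $\lambda$ maps $\cO\cap B$ sc-diffeomorphically onto the open set $s^{-1}(B)$, with inverse $s$.
\end{proof}

\begin{lem}\label{lem:position} {\bf (General position)}
\begin{enumerate}
\item[(I)] Every map $I^k\to\cO$ is a uniform limit of maps into $\cO_\infty$ that extend smoothly, into every level, to a neighborhood of $I^k$.
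\item[(II)] If $\cO$ has pure dimension $\infty$, then it has the disjoint cells property.
\end{enumerate}
\end{lem}
\begin{proof}
\ul{Proof of (I)}: Approximate by a polynomial map with coefficients in $E_\infty$ and compose with $r$.

\ul{Proof of (II)}: Let $f,g:I^k\to\cO$ be smooth as in (I). For each $a\in I^k$ there are a finite dimensional $P_a\subset E_\infty$ and a bounded linear map $\lambda_a:E_0\to\R^{2k+1}$ such that $\lambda_a\circ D_{f(a)}r|_{P_a}$ is surjective. This persists at nearby points of $I^k$. By compactness we find finitely many compact sets $A_i$ covering $I^k$, linear maps $\lambda_i$, one finite dimensional $P\subset E_\infty$, and a ball $P'\subset P$ around $0$, such that $\lambda_i\circ D_{f(a)+p}r|_P$ is defined and surjective for $a\in A_i$ and $p\in P'$. Then
$$(a,b,p)\mapsto\lambda_i\big(r(f(a)+p)-g(b)\big)\in\R^{2k+1}$$
is a smooth submersion near $A_i\times I^k\times P'$. Its zeros there form a manifold of dimension $\dim P-1$, whose projection to $P$ has measure zero. So for almost every $p\in P'$ the maps $r(f(\cdot)+p)$ and $g$ have disjoint images. Let $p$ tend to $0$.
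\end{proof}

\begin{thm}\label{thm:dimension} {\bf (Dimension and regular points)}
Let $X$ be a nonempty $M$-polyfold.
\begin{enumerate}
\item[(I)] $\dim X=\sup\{\dim T_xX \mid x\in X_\infty\}$.
\item[(II)] If $\dim X<\infty$, then the regular points are open and dense in $X$.
\end{enumerate}
\end{thm}
\begin{proof}
\ul{Proof of (I)}: By the subspace and countable sum theorems for dimension we may take $X=\cO$. If $\dim T_x\cO\geq k$, then $p\mapsto r(x+p)$ is an immersion near $0$ on some $k$-dimensional subspace of $E_\infty$. So $\cO$ contains a $k$-cell and $\dim\cO\geq k$.

Now suppose that $\dim T_x\cO\leq n<\infty$ at all smooth points. We use two classical results. The image of a $C^\infty$ map of rank at most $n$, from an open subset of a Euclidean space to a normed space, has $(n+1)$-dimensional Hausdorff measure zero \cite[3.4.3]{Federer}. A separable metric space with this property has dimension at most $n$ \cite[Ch.~VII]{HW}. Choose finite dimensional subspaces $P_1\subset P_2\subset\cdots$ of $E_\infty$ whose union $P$ is dense in $E_0$. By \eqref{eq:image} and these results, $\Sigma=r(U\cap P)$ has dimension at most $n$.

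Let $\cU$ be an open cover of $\cO$ and $\cV$ an open star refinement. A continuous partition of unity gives a map $h:\cO\to U\cap P$ so close to the inclusion that, for each $y$, the points $y$ and $r(h(y))$ lie in a common member of $\cV$. Refine $\cV|_\Sigma$ to an open cover of $\Sigma$ of multiplicity at most $n+1$. Its preimage under $r\circ h$ refines $\cU$ and has multiplicity at most $n+1$. Thus $\dim\cO\leq n$.

\ul{Proof of (II)}: Openness is clear. By (I), any nonempty open subset of a chart contains a smooth point at which the dimension of the tangent space is maximal for that subset. This point is regular by Lemma~\ref{lem:regular}.
\end{proof}

\section{Parametrizing ANRs by sc-manifolds}\label{sec:param}

This section is topological. Its goal is Proposition~\ref{prp:param}, which converts both hypotheses of Theorem~\ref{thm:recognition} into one kind of data. We rely on the following results.

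\begin{fac}\label{fac:anr}
Let $X$ be a Polish ANR.
\begin{enumerate}
\item[(a)] A map $f$ from a compact metric space to $X$ is a uniform limit of maps that factor through compact polyhedra. For each $\epsilon>0$, any sufficiently small perturbation of $f$ on a closed subset extends to a map $\epsilon$-close to $f$ \cite{Hu}.
\item[(b)] For a $Z$-set $Z\subset X$ there is a homotopy $\Theta:X\times I\to X$ with $\Theta(x,0)=x$ and $\Theta(x,t)\notin Z$ for $t>0$ \cite{Tor78}.
\item[(c)] $X\times\ell^2$ is an $\ell^2$-manifold \cite{Tor74}, and so is homeomorphic to an open subset of $\ell^2$ \cite{Henderson}.
\item[(d)] Let $A\subset X\times\ell^2$ be compact and let $\cU$ be an open cover of $X\times\ell^2$. Every embedding of $A$ sufficiently close to the inclusion extends to a homeomorphism $\tau$ of $X\times\ell^2$ such that each pair $z,\tau(z)$ lies in a member of $\cU$ \cite{AM}.
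\end{enumerate}
\end{fac}

\begin{lem}\label{lem:localglobal}
Let $\cV$ be an open cover of a Polish ANR $X$.
\begin{enumerate}
\item[(I)] If every $V\in\cV$ has the disjoint cells property, then any two maps from compact metric spaces to $X$ can be uniformly approximated by maps with disjoint images.
\item[(II)] If $Z\subset X$ meets every $V\in\cV$ in a $Z$-set of $V$, then $Z$ is a $Z$-set.
\end{enumerate}
\end{lem}
\begin{proof}
For (I), Fact~\ref{fac:anr}(a) lets us assume that the domains are polyhedra. Triangulate them so finely that the images of any two simplices, one from each domain, are disjoint or lie in a common $V\in\cV$. Both alternatives are stable under small perturbations. Treat the finitely many pairs in turn: separate the two images inside $V$ and extend the perturbation by Fact~\ref{fac:anr}(a), keeping it small enough to preserve the earlier steps. Part (II) is proved in the same way, one simplex of $I^k$ at a time.
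\end{proof}

Let $\bH$ be the sc-Hilbert space of sequences $(x_i)_{i\geq0}$ with $|x|_m^2=\sum_i4^{mi}x_i^2$, and let $e_0,e_1,\ldots$ be its standard basis. Closed balls of $H_1$ are compact in $H_0$.

\begin{dfn}\label{dfn:param}
A {\bf model} is a retraction $\rho:W\to Y$ of a bounded open set $W\subset\bF$ of one of two kinds:
\begin{itemize}
\item $\bF=\bH$, $Y=W$, and $\rho=\id$;
\item $\bF=\R^N$ with $N\geq1$, $Y$ is a smooth submanifold, and $\rho$ is the projection of a tubular neighborhood.
\end{itemize}
A {\bf parametrization} of a metric space $(X,d)$ by this model is a continuous map $j:Y\to X$ that is injective on $Y_1$ and has the following {\bf lifting property}. Let $A$ be a closed subset of a metrizable space $\Omega$, and let $f:\Omega\to X$, $a:A\to Y$, and $\epsilon:\Omega\to(0,\infty)$ be continuous with $j\circ a=f|_A$. Then $a$ has a continuous extension $\tilde a:\Omega\to Y$ with $d(j\circ\tilde a,f)<\epsilon$.
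\end{dfn}

\begin{prp}\label{prp:param}
Let $X$ be a Polish ANR with a complete metric $d$.
\begin{enumerate}
\item[(I)] If $X$ has the disjoint cells property, then it has a parametrization by a model of the first kind.
\item[(II)] If $Z\subset X$ is a $Z$-set and $Y$ is a smooth manifold, then a homeomorphism $j:Y\to X\setminus Z$ is a parametrization by a model of the second kind.
\end{enumerate}
\end{prp}
\begin{proof}
\ul{Proof of (I)}: Since $\ell^2$ is homeomorphic to its open unit ball, Fact~\ref{fac:anr}(c) gives a bounded open $W\subset H_0$ and a homeomorphism $h_0:W\to X\times\ell^2$. Let $\pr$ be the projection to $X$. For any homeomorphism $h:W\to X\times\ell^2$, the map $j=\pr\circ h$ has the lifting property: put $\tilde a=h^{-1}(f,\zeta)$, where $\zeta$ extends the $\ell^2$-component of $h\circ a$ by Dugundji's theorem. We must choose $h$ so that $j$ is injective on $W_1$. We use inductive convergence, as in \cite{AB}.

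The set $W_1$ is a countable union of compact subsets of $W$. So there are pairs $(A_i,A_i')_{i\geq1}$ of disjoint nonempty compact subsets of $W$ such that every pair of distinct points of $W_1$ lies in some $A_i\times A_i'$. Given $h_{i-1}$, perturb the inclusion of $h_{i-1}(A_i\cup A_i')$ in $X\times\ell^2$ as follows. By Lemma~\ref{lem:localglobal}(I), make the $X$-components of the two pieces disjoint. Then make the $\ell^2$-component injective, which is possible because maps from a compact metric space to $\ell^2$ can be approximated by embeddings. Extend to a homeomorphism $\tau_i$ by Fact~\ref{fac:anr}(d), and set $h_i=\tau_i\circ h_{i-1}$. Then
$$c_i=\dist\big(\pr(h_i(A_i)),\pr(h_i(A_i'))\big)>0.$$

Fix complete metrics on $W$ and $X\times\ell^2$. In step $i$, choose the cover $\cU$ so that its members and their preimages under $h_{i-1}$ have diameter less than $2^{-i}$, and so that their projections to $X$ have diameter less than $2^{-i}c_l/3$ for $1\leq l<i$. Then $h_i$ and $h_i^{-1}$ converge uniformly, so their limits are mutually inverse homeomorphisms $h$ and $h^{-1}$. The map $j=\pr\circ h$ is within $c_l/3$ of $\pr\circ h_l$. Hence $j(A_l)\cap j(A_l')=\emptyset$ for all $l$, and $j$ is injective on $W_1$.

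\ul{Proof of (II)}: Embed $Y$ in an open ball of some $\R^N$ and take a tubular neighborhood in that ball. Given a lifting problem, use Fact~\ref{fac:anr}(b) to put $\tilde a(z)=j^{-1}\Theta(f(z),t(z))$, where $t:\Omega\to I$ is a sufficiently small continuous function with zero set $A$.
\end{proof}

\section{Recognizing $M$-polyfolds of pure dimension}\label{sec:recognition}

We now turn a parametrization into an sc-retraction, and then prove the main theorem. We will use that open subsets of separable Hilbert spaces have $C^\infty$ partitions of unity. We also use a standard consequence of paracompactness: an open neighborhood of the graph of a continuous map $g$, from a metrizable space to a Banach space, contains all $(z,w)$ with $|w-g(z)|\leq\eta(z)$ for some continuous $\eta$ with values in $(0,1]$.

\begin{prp}\label{prp:completion} {\bf (Replacing level $0$)}
Let $X$ be a Polish ANR with a complete metric $d$, and let $j:Y\to X$ be a parametrization. Then there are an sc-Hilbert space $\bE$ and a closed embedding $\iota:X\to E_0$ such that $\cO=\iota(X)$ is an sc-retract and $\iota\circ j:Y^1\to\cO^1$ is an sc-diffeomorphism.
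\end{prp}
\begin{proof}
We omit the symbol $\circ$ and put $J=j\rho:W\to X$. Choose a $C^\infty$ function $\phi$ on $W$ with $\phi(w)\geq1/\dist(w,F_0\setminus W)$. Its sublevel sets are closed in $F_0$. So there are $C^\infty$ functions $\chi_k$ on $F_0$ that equal $1$ on $\{\phi\leq k\}$ and are supported in $\{\phi\leq k+1\}\subset W$. Set $B_0=\emptyset$ and
$$B_k=\{y\in Y_1\mid |y|_1\leq k,\ \phi(y)\leq k\}\qquad(k\geq1).$$
These sets are compact in $F_0$, so $j$ embeds each of them in $X$. Every point of $Y_1$ has a neighborhood in $Y_1$ that is contained in some $B_k$.

\medskip
\ul{Step 1: approximate sections.} We construct continuous maps $g_k:X\to W$, for $k\geq1$, such that
\begin{enumerate}
\item[(i)] $g_kj=\id$ on $B_k$;
\item[(ii)] $d(Jg_k(x),x)<1/k$ for all $x\in X$;
\item[(iii)] for each $l$, the map $g_kj|_{B_l}$ extends to an sc-smooth map $\bF\to\bF$.
\end{enumerate}
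Fix $k$. The lifting property with $f=\id_X$ and $a=(j|_{B_k})^{-1}$ gives a map $g^{(k)}$ satisfying (i) and (ii). Choose $\eta:X\to(0,1]$ such that every map within $\eta$ of $g^{(k)}$ takes values in $W$ and satisfies (ii). Put $G^{(k)}=\id_\bF$.

Suppose that, for some $l\geq k$, we have a continuous $g^{(l)}:X\to F_0$ and an sc-smooth $G^{(l)}:\bF\to\bF$ with $g^{(l)}j=G^{(l)}$ on $B_l$. The difference $D=g^{(l)}j-G^{(l)}$ is continuous on the compact set $B_{l+1}$ and vanishes on $B_l$. Using a partition of unity, approximate it by a finite sum $D'=\sum_\alpha b_\alpha w_\alpha$, with $w_\alpha\in F_\infty$ and with $b_\alpha\in C^\infty(F_0)$ vanishing on $B_l$, so that
$$|D'-D|_0\leq2^{-l}\eta j\qquad\text{on }B_{l+1}.$$
By Dugundji's theorem and radial truncation, there is a continuous $e:X\to F_0$ with $|e|_0\leq2^{-l}\eta$ and $ej=D'-D$ on $B_{l+1}$. Set $g^{(l+1)}=g^{(l)}+e$ and $G^{(l+1)}=G^{(l)}+D'$. Then $g^{(l+1)}j=G^{(l+1)}$ on $B_{l+1}$, and $g^{(l+1)}=g^{(l)}$ on $j(B_l)$. The uniform limit $g_k=\lim_lg^{(l)}$ satisfies (i)--(iii).

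\medskip
\ul{Step 2: the embedding.} Let $\beta:\R\to I$ be smooth, supported in $(-1,1)$, and equal to $1$ on $[-\frac12,\frac12]$. The curve
$$\sigma:\R\to\bH,\qquad\sigma(t)=\arctan(t)\,e_0+\sum_{i\geq1}\beta(t^2-i)\,e_i$$
is sc-smooth and bounded in $H_0$, and $\sigma(0)=0$. As $|t|\to\infty$, the sum tends weakly to $0$ and has norm at least $1$. So if $\sigma(t_\nu)$ converges in $H_0$, then $t_\nu$ is bounded, and hence converges.

Let $E_m$ be the space of sequences $v=(v_k)_{k\geq1}$ in the Hilbert sum $F_m\oplus H_m$ for which
$$|v|_m^2=\sum_k4^{(2m-1)k}|v_k|_m^2<\infty.$$
These form an sc-Hilbert space $\bE$ with $|v|_0\leq|v|_1$. By the Cauchy-Schwarz inequality,
\begin{equation}\label{eq:summable}
\sum_k|v_k|_1\leq|v|_1.
\end{equation}
Put $\phi_k=\phi g_k$ for $k\geq1$, let $g_0=0$ and $\phi_0=0$, and define
$$\iota(x)=\Big(g_k(x)-g_{k-1}(x),\ \sigma\big(\phi_k(x)-\phi_{k-1}(x)\big)\Big)_{k\geq1}.$$
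The components are continuous and uniformly bounded on level $0$, and the weights on level $0$ are summable. So $\iota:X\to E_0$ is continuous. Let $L_k:\bE\to\bF$ add the $\bF$-components of $v_1,\ldots,v_k$. It is linear and bounded on every level, $L_k\iota=g_k$, and $|L_kv|_1\leq|v|_1$.

Suppose that $\iota(x_\nu)$ converges in $E_0$. For each $k$, both $g_k(x_\nu)$ and $\phi_k(x_\nu)$ then converge. So the limit of $g_k(x_\nu)$ lies in $W$, and $Jg_k(x_\nu)$ converges. By (ii) the sequence $x_\nu$ is Cauchy, and so it converges. This proves that $\iota$ is a closed embedding.

On $j(B_l)$ the components of $\iota$ with $k>l$ vanish, by (i). In the remaining ones we may replace $\phi$ by the globally defined function $\chi_p\phi$ for large $p$. By (iii), there is therefore an sc-smooth map
\begin{equation}\label{eq:iotal}
\iota_l:\bF\to\bE\qquad\text{with}\qquad\iota_l=\iota j\ \text{ on }B_l.
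\end{equation}
We claim that $\cO=\iota(X)$ satisfies
\begin{equation}\label{eq:levelone}
\cO\cap E_1=\iota j(Y_1).
\end{equation}
One inclusion follows from \eqref{eq:iotal}. Conversely, let $\iota(x)\in E_1$. By \eqref{eq:summable}, $g_k(x)$ converges in $F_1$ to some $w$, and $\sum_k|\arctan(\phi_k(x)-\phi_{k-1}(x))|<\infty$. So $\phi_k(x)$ is bounded, which gives $w\in W$. By (ii), $x=Jw\in j(Y_1)$.

\medskip
\ul{Step 3: a left inverse on level $1$.} Define sc-smooth maps $q_k:\bE\to\bF$ by $q_0=0$ and
$$q_k=q_{k-1}+\Delta_kL_k,\qquad\Delta_k(w)=\chi_k(w)\big(\rho(w)-q_{k-1}\iota_k\rho(w)\big),$$
where $\Delta_k$ is extended by zero outside $W$. For $y\in B_k$ we have $L_k\iota j(y)=y$ and $\Delta_k(y)=y-q_{k-1}\iota j(y)$. Hence
\begin{equation}\label{eq:leftinverse}
q_k\iota j=\id\qquad\text{on }B_k.
\end{equation}
Applied to $k-1$, this shows that $\Delta_k$ vanishes on $\rho^{-1}(B_{k-1})$.

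Fix $l\geq1$. For small $\delta>0$ the set $B'=\{y+w\mid y\in B_l,\ |w|_1\leq\delta\}$ lies in $W$. It is compact in $F_0$ and bounded in $F_1$. For either kind of model it follows that $\rho(B')\subset B_{k_l}$ for some $k_l\geq l$. Let $v=\iota j(y)+e$ with $y\in B_l$ and $|e|_1\leq\delta$. For $k>k_l$ we have $L_kv=y+L_ke\in B'$, and so $\Delta_kL_kv=0$. Thus $q_k(v)$ is independent of $k\geq k_l$. By \eqref{eq:leftinverse} and compactness of $B_l$, there is $0<\epsilon_l\leq\min(\delta,1/l)$ such that
\begin{equation}\label{eq:control}
q_{k_l}(v)\in W\quad\text{and}\quad d\big(Jq_{k_l}(v),j(y)\big)<1/l\qquad\text{if }|e|_1\leq\epsilon_l.
\end{equation}
Set
$$\cN_l=\{\iota j(y)+e\mid y\in B_l,\ |e|_1\leq\epsilon_l\},\qquad\cN=\bigcup_l\cN_l.$$
Each $\cN_l$ is compact in $E_0$ and lies within distance $1/l$ of $\cO$. Define $q:\cN\to Y$ by $q=\rho q_k$ on $\cN_l$, for any $k\geq k_l$. By \eqref{eq:levelone} and \eqref{eq:leftinverse}, $jq=\iota^{-1}$ on $\cN\cap\cO$. So these two maps combine to a map $\pi:\cN\cup\cO\to X$.

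We claim that $\cN\cup\cO$ is closed in $E_0$ and that $\pi$ is continuous. The set $\cO$ and each $\cN_l$ are closed, and $\pi$ is continuous on each of them. After passing to subsequences, it therefore suffices to consider a convergent sequence $v_\nu=\iota j(y_\nu)+e_\nu\in\cN_{l_\nu}$ with $l_\nu\to\infty$. Then $\iota j(y_\nu)$ has the same limit. Since $\iota$ is a closed embedding, this limit is $\iota(x)$ with $x=\lim j(y_\nu)$. By \eqref{eq:control}, $\pi(v_\nu)\to x$. This proves the claim.

\medskip
\ul{Step 4: the retraction.} Since $X$ is an ANR, $\pi$ extends continuously to an open neighborhood $U$ of $\cN\cup\cO$ in $E_0$. Put $\Omega=U\setminus\cO$ and $A=\cN\cap\Omega$. The sets $\cN_l$ form a locally finite family in $\Omega$. So $A$ is closed in $\Omega$, and near each point of $A$ the map $q|_A$ is the restriction of a single sc-smooth map $\rho q_k$. The lifting property extends $q|_A$ to a continuous $\tilde q:\Omega\to Y$ with
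\begin{equation}\label{eq:close}
d\big(J\tilde q(v),\pi(v)\big)<\dist(v,\cO)\qquad\text{for }v\in\Omega.
\end{equation}
Choose $\eta:\Omega\to(0,1]$ such that every map within $\eta$ of $\tilde q$ takes values in $W$ and also satisfies \eqref{eq:close}. Every point of $\Omega$ has an open neighborhood carrying an sc-smooth map that is within $\eta$ of $\tilde q$ and agrees with $q$ on $A$. Near a point of $A$ take $\rho q_k$ with $k$ large, and away from $A$ take a constant in $F_\infty$. Patching with a $C^\infty$ partition of unity gives an sc-smooth $\hat q:\Omega\to W$ that equals $q$ on $A$ and satisfies \eqref{eq:close}. Define
$$r:U\to U,\qquad r=\id\ \text{ on }\cO,\qquad r=\iota J\hat q\ \text{ on }\Omega.$$
By \eqref{eq:close} and continuity of $\pi$, this is a continuous retraction onto $\cO$.

We check the hypothesis of Lemma~\ref{lem:locality} at $v\in U_1$. On a neighborhood of $v$ in $U_1$ we have $r=\iota jp$, where $p$ is an sc-smooth map from an open subset of $\bE$ to $Y$. Indeed, if $v\in\Omega$, take $p=\rho\hat q$. If $v\in\cO$, then by \eqref{eq:levelone} some $\cN_l$ is a neighborhood of $v$ in $E_1$; on it $r=\iota jq$, so take $p=\rho q_{k_l}$. Being continuous on level $1$, the map $p$ sends a smaller neighborhood of $v$ in $U_1$ into some $B_i$. There $r=\iota_ip$ by \eqref{eq:iotal}. Hence $r$ is sc-smooth.

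Finally, $\iota j:Y^1\to\cO^1$ is a bijection by \eqref{eq:levelone} and injectivity of $j$ on $Y_1$. It is given locally by the maps $\iota_l$, and its inverse is given locally by the maps $\rho q_k$. So it is an sc-diffeomorphism.
\end{proof}

\begin{thm}\label{thm:recognition} {\bf (Recognition in pure dimension)}
Let $X$ be a separable metrizable space.
\begin{enumerate}
\item[(I)] $X$ admits an $M$-polyfold structure of pure dimension $\infty$ if and only if it is a Polish ANR with the disjoint cells property.
\item[(II)] $X$ admits an $M$-polyfold structure of pure dimension $n<\infty$ if and only if it is a Polish ANR containing a $Z$-set whose complement is homeomorphic to a smooth $n$-manifold.
\item[(III)] The structure can then be given by one sc-retract in an sc-Hilbert space, with $X^1$ sc-diffeomorphic to an open subset of an sc-Hilbert space in case (I) and to the given manifold in case (II).
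\end{enumerate}
\end{thm}
\begin{proof}
Let $X$ be an $M$-polyfold of pure dimension $n$. It is a Polish ANR. If $n=\infty$, it has the disjoint cells property by Lemmas~\ref{lem:position}(II) and~\ref{lem:localglobal}(I). If $n<\infty$, then by Lemma~\ref{lem:regular} the set $X_\infty$ is open in $X$ and is covered by sc-smooth charts in $\R^n$. Sc-smooth maps between open subsets of $\R^n$ are $C^\infty$, so $X_\infty$ is a smooth $n$-manifold. Its complement is a $Z$-set by Lemmas~\ref{lem:position}(I) and~\ref{lem:localglobal}(II).

The converse implications and (III) follow from Propositions~\ref{prp:param} and~\ref{prp:completion}. The dimension is as claimed because $T_x\cO^1=D_xr(E_1)$ is dense in $T_x\cO$ at every smooth point.
\end{proof}

\begin{rmk}\label{rmk:boundary}
The conditions in (I) and (II) are also necessary for tame $M$-polyfolds with boundary and corners. There $U$ is relatively open in a partial quadrant $C$, so $X$ is still a Polish ANR. A tame retraction preserves the interior of $C$ \cite[Def.~2.17]{HWZbook}. Hence the points that are interior in some chart form an open $M$-polyfold $X^\circ$ without boundary. For $c$ in the interior of $C$, a map $f:I^k\to\cO$ is the limit as $t\searrow0$ of the maps $r(f+tc)$ into $X^\circ$. By Lemma~\ref{lem:localglobal}(II), $X\setminus X^\circ$ is a $Z$-set. So both conditions pass from $X^\circ$ to $X$.
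\end{rmk}

\section{Varying dimension: polyhedra}\label{sec:polyhedra}

The singularities produced by Proposition~\ref{prp:completion} disappear after a shift. In this section we produce singularities that persist on every level. As in the example of \cite[Sec.~1.2]{HWZsc}, a profile slides off to infinity in an exponentially weighted space. Here, however, its position is read off from the profile itself, with no separate parameter. The estimates are phrased in terms of $t\partial_t$, like those that define Joyce's analytic corners \cite{Joyce}.

Put $\theta_m=3^{-m-1}$, so that $(m+1)\theta_m<1$. Let $\bS$ be the sc-Hilbert space of real sequences $(u_i)_{i\geq0}$ with
$$|u|_m^2=\sum_i4^{-\theta_mi}u_i^2.$$
Bounded sequences belong to $S_\infty$. Let $U$ be an open subset of a finite product $\bE$ of copies of $\bS$. We write $\|\cdot\|_m$ for the norm of a multilinear form on $E_m$. The symbol $\lesssim$ denotes an inequality up to a constant that is locally uniform on the relevant level of $U$, also near zeros of the functions involved.

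\begin{dfn}
A continuous function $f:U\to[0,\infty)$ is {\bf admissible} if, for every $m\geq0$, it is $C^{m+1}$ on $U_m\cap\{f>0\}$ and satisfies there
\begin{equation}\label{eq:adm}
\|D^kf\|_m\lesssim f^{1-k\theta_m}\qquad(1\leq k\leq m+1).
\end{equation}
\end{dfn}

By Lemma~\ref{lem:flat}, $f$ is then $C^{m+1}$ on all of $U_m$, and \eqref{eq:adm} holds at its zeros too. By the higher chain rule, \eqref{eq:adm} is equivalent to
\begin{equation}\label{eq:log}
\|D^k\log f\|_m\lesssim f^{-k\theta_m}\quad\text{on }\{f>0\}\qquad(1\leq k\leq m+1).
\end{equation}
Let $\psi(t)=e^{1-1/t}$ for $t>0$ and $\psi(t)=0$ for $t\leq0$. This function is nondecreasing and bounded, $\psi(1)=1$, and
\begin{equation}\label{eq:psi}
|\psi^{(k)}|\leq C_{k,\epsilon}\,\psi^{1-\epsilon}\qquad\text{for all }k\geq0\text{ and }0<\epsilon<1.
\end{equation}

\begin{lem}\label{lem:admissible}\text{}
\begin{enumerate}
\item[(I)] The function $\xi(u)=\sum_i2^{-i}\psi(u_i)$ is admissible on $\bS$.
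\item[(II)] If $f$ and $g$ are admissible, then so are
$$f+g,\qquad f\wedge g:=\frac{2fg}{f+g},\qquad f\,\psi(1-g/f),$$
where the last two are $0$ on $\{f=0\}$. The quotient $f/g$ is admissible on the open set $\{g>0\}$.
\end{enumerate}
\end{lem}
\begin{proof}
Fix $m$ and $1\leq k\leq m+1$, and write $\theta=\theta_m$.

\ul{Proof of (I)}: The $i$-th coordinate has norm $2^{\theta i}$ as a functional on $S_m$. So the $k$-th derivative of the $i$-th term has norm $2^{-ai}|\psi^{(k)}(u_i)|$, where $a=1-k\theta>0$. The series and its derivatives up to order $m+1$ therefore converge uniformly. Choose $a<b<1$. Where $\xi>0$, the bound $\psi(u_i)\leq\min(e,2^i\xi)$ and \eqref{eq:psi} give
$$\|D^k\xi\|_m\leq C\xi^a\sum_i(2^i\xi)^{-a}\min(1,2^i\xi)^b\leq C'\xi^a.$$
The last step sums one geometric series over $2^i\xi\leq1$ and another over $2^i\xi>1$.

\ul{Proof of (II)}: All four functions are continuous. For $f+g$ use \eqref{eq:adm} and $1-k\theta>0$. For $f\wedge g$ apply \eqref{eq:log} to $f$, $g$, and $f+g$, and use
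$$\min(f,g)\leq f\wedge g\leq2\min(f,g).$$
For $f/g$ use \eqref{eq:log} and the local boundedness of $f$, $g$, and $1/g$. The function $h=f\psi(1-g/f)$ is positive exactly where $f>g$. There $\|D^ig\|_m\lesssim f^{1-i\theta}$ and $\|D^i(1/f)\|_m\lesssim f^{-1-i\theta}$ for $0\leq i\leq k$, so $\|D^i(g/f)\|_m\lesssim f^{-i\theta}$. The product and chain rules, together with \eqref{eq:psi} for $\epsilon=k\theta$, give
$$\|D^kh\|_m\lesssim f^{1-k\theta}\psi(1-g/f)^{1-k\theta}=h^{1-k\theta}.$$
\end{proof}

\begin{lem}\label{lem:curve}
There is a curve $\gamma:I\to S_\infty$, continuous on $I$ and smooth on $(0,1]$ in every level, such that $\gamma(0)=0$, $\xi\circ\gamma=\id$, and $\gamma\circ f$ is sc-smooth for every admissible $f\leq1$. The differential of $\gamma\circ f$ vanishes at the zeros of $f$.
\end{lem}
\begin{proof}
Choose a smooth $\beta:\R\to I$ that is $0$ on $(-\infty,1]$, is $1$ on $[4,\infty)$, and has $\beta'>0$ on $(1,4)$. For $0\leq t\leq4$ put $\Gamma(t)=(\beta(2^it))_{i\geq0}$. Near any $t>0$ only finitely many entries vary. The entries of $(t\partial_t)^k\Gamma(t)$ are uniformly bounded and vanish unless $2^i>1/t$. Hence $|(t\partial_t)^k\Gamma(t)|_m\leq C_{k,m}t^{\theta_m}$.

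The continuous function $a=\xi\circ\Gamma$ satisfies $a(0)=0$ and $a(4)=2$. It has $a'>0$ on $(0,4)$, since some $2^it$ lies in $(1,4)$. Also $a(t/2)=a(t)/2$ for $t\leq2$. So $\log a^{-1}(e^s)-s$ is smooth for $s\leq0$ and periodic near $-\infty$, and is therefore bounded with all its derivatives. It follows that $\gamma=\Gamma\circ a^{-1}|_I$ satisfies $\xi\circ\gamma=\id$ and
\begin{equation}\label{eq:gamma}
|(t\partial_t)^k\gamma(t)|_m\leq C'_{k,m}\,t^{\theta_m}\qquad(0<t\leq1,\ k\geq0).
\end{equation}

Let $f\leq1$ be admissible. Then $G=\gamma\circ f$ is sc$^0$. On $\{f>0\}$ write $G$ as the composition of $\log f$ with $s\mapsto\gamma(e^s)$. By \eqref{eq:log} and \eqref{eq:gamma}, the derivatives of $G:U_{m+l}\to S_m$ satisfy there
\begin{equation}\label{eq:gain}
\|D^kG\|\lesssim f^{\theta_m-k\theta_{m+l}}\qquad(1\leq k\leq l+1).
\end{equation}
For $l\geq1$ the exponent is positive, because $l+1<3^l$. By Lemma~\ref{lem:flat}, $G:U_{m+l}\to S_m$ is then $C^{l+1}$, with derivatives vanishing on $\{f=0\}$.

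For $l=0$, the estimate \eqref{eq:gain} says that the operators $D_uG:E_m\to S_m$, taken to be $0$ where $f(u)=0$, are locally uniformly bounded. By the case $l=1$, the map $u\mapsto D_uG(v)$ is continuous from $U_{m+1}$ to $S_m$ for each $v$ in the dense subspace $E_{m+1}$. Together these facts show that $(u,v)\mapsto D_uG(v)$ is continuous on $U_{m+1}\times E_m$. So $G$ is sc$^1$, and Lemma~\ref{lem:criterion} applies.
\end{proof}

\begin{thm}\label{thm:polyhedra} {\bf (Polyhedra are $M$-polyfolds)}
The realization $|K|$ of a countable locally finite simplicial complex has an $M$-polyfold structure in which every level is $|K|$ with its usual topology. The dimension of $T_x|K|$ is that of the open simplex containing $x$, and simplicial maps are sc-smooth.
\end{thm}
\begin{proof}
First let $K$ be finite with vertex set $V$. View simplices as subsets of $V$, and view $|K|$ as a subset of $I^V$ through barycentric coordinates. On $\bE=\prod_{v\in V}\bS$ let $\xi_v$ be the function $\xi$ of the $v$-th factor. For a nonempty $\tau\subset V$ let $\mu_\tau$ be the iterated $\wedge$ of the $\xi_v$ with $v\in\tau$, in any fixed order. Then $\mu_\tau\geq\min_{v\in\tau}\xi_v$, and $\mu_\tau$ vanishes where this minimum does. Define
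$$\mu=\sum_{\emptyset\neq\tau\notin K}\mu_\tau,\qquad h_v=\xi_v\,\psi(1-\mu/\xi_v),\qquad R_v=\frac{h_v}{\sum_wh_w},$$
the last on the open set $U=\{\sum_wh_w>0\}$. These functions are admissible by Lemma~\ref{lem:admissible}.

At a point of $U$, the set $\tau=\{v\mid h_v>0\}=\{v\mid\xi_v>\mu\}$ is a simplex of $K$, since otherwise $\mu\geq\mu_\tau\geq\min_{v\in\tau}\xi_v>\mu$. So $R=(R_v)_v$ maps $U$ to $|K|$. Define $\iota:|K|\to E_\infty$ by $\iota(x)=(\gamma(x_v))_v$. At $\iota(x)$ we have $\xi_v=x_v$, $\mu=0$, and $h_v=x_v$. Thus $\iota(|K|)\subset U$ and $R\circ\iota=\id$. By Lemma~\ref{lem:curve}, $r=\iota\circ R$ is an sc-smooth retraction onto $\iota(|K|)$, and $\iota$ is a homeomorphism onto this set in every level.

Let $x$ lie in the open simplex $\tau$ and put $u=\iota(x)$. The $v$-th component of $D_ur$ is $\gamma'(x_v)D_uR_v$ for $v\in\tau$. For $v\notin\tau$ both this component and $D_uR_v$ vanish. Since $\sum_vR_v=1$, the rank of $D_ur$ is at most $\dim\tau$. On the open simplex, $\iota$ is smooth, has the $C^1$ left inverse $R$, and satisfies $r\circ\iota=\iota$. So the rank equals $\dim\tau$.

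In these coordinates, a simplicial map $g$ between finite complexes, precomposed with $r$, has the components $\gamma(\sum_{g(v)=w}R_v)$. It is sc-smooth by Lemmas~\ref{lem:admissible} and~\ref{lem:curve}.

If $K$ is locally finite, use as charts the open stars of the vertices, each viewed as an open subset of its closed star. The transition maps delete and insert zero coordinates, so they are sc-smooth. All remaining assertions are local.
\end{proof}

\begin{rmk}
The choice of scale matters. Suppose that $|u|_2^2\leq C|u|_0|u|_4$ on $E_4$, as for the Sobolev scale of a closed manifold, and let $T_x\cO=0$ at a smooth point. Since $r:U_2\to E_0$ is $C^2$, all $y\in\cO_4$ near $x$ satisfy
$$|y-x|_0\leq C'|y-x|_2^2\leq CC'|y-x|_0|y-x|_4.$$
So $x$ is isolated in $\cO_4$. By connectedness and density, $r$ is then constant on an $E_0$-ball around $x$, and $x$ is isolated in $\cO$. By Theorem~\ref{thm:dimension}, a tripod modeled on such scales would thus have pure dimension $1$. This contradicts Theorem~\ref{thm:recognition}(II), because its branch point is not a manifold point and lies in no $Z$-set.
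\end{rmk}

\section{Sc-smooth partitions of unity}\label{sec:partitions}

By Lemma~\ref{lem:locality}, a continuous function on $E_0$ is sc-smooth as soon as it is $C^\infty$ near the points of $E_1$. We construct a norm with this property away from $0$. The device of a locally finite sum of convex functions of linear functionals is standard in renorming theory \cite[Ch.~5]{HJ}, and related smooth norms on dense subspaces are constructed in \cite{DHR}. It applies to every scale because $E_1\hookrightarrow E_0$ is compact.

\begin{lem}\label{lem:norm}
For every sc-Banach space $\bE$ there is an equivalent norm $\|\cdot\|$ on $E_0$ that is sc-smooth on $\bE\setminus\{0\}$.
\end{lem}
\begin{proof}
The unit ball of $E_1$ is totally bounded in $E_0$. Taking norming functionals at the points of a finite net, we find for each $k\geq1$ a finite symmetric subset $\Lambda_k$ of the unit ball of $E_0^*$ with
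\begin{equation}\label{eq:norming}
\max_{\lambda\in\Lambda_k}\lambda(u)\geq|u|_0-4^{-k}|u|_1\qquad\text{for }u\in E_1.
\end{equation}
Choose smooth convex nondecreasing functions $\chi_k:\R\to[0,\infty)$ that vanish on $(-\infty,1-2^{-k}]$ and satisfy $\chi_k(1-2^{-k-1})\geq2$. The function
$$\Phi=\sum_{k\geq1}\sum_{\lambda\in\Lambda_k}\chi_k\circ\lambda:E_0\to[0,\infty]$$
is even, convex, and lower semicontinuous. Let $B$ be the open unit ball of $E_0$. Then $\Phi$ vanishes on $\frac12B$. On $B$ the sum is locally finite, so $\Phi$ is $C^\infty$ there. By \eqref{eq:norming} with $k$ large, $\Phi\geq2$ on $E_1\setminus B$.

The closed symmetric convex set $\{\Phi\leq1\}$ contains $\frac12B$, so it is the closure of its interior. Its intersection with $E_1$ is therefore dense in it, and that intersection lies in $B$. So $\{\Phi\leq1\}$ lies in $\overline B$ and is the unit ball of an equivalent norm $\|\cdot\|$.

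Let $u\in E_1$ with $\|u\|=1$. Then $u\in B$, where $\Phi$ is continuous, so $\Phi(u)=1$. Convexity gives $D_u\Phi(u)\geq\Phi(u)-\Phi(0)=1$. By the classical implicit function theorem, the equation $\Phi(v/t)=1$ has a $C^\infty$ solution $t=t(v)>0$ for $v$ near $u$ in $E_0$. Convexity and $\Phi(0)=0$ force $t(v)=\|v\|$. By homogeneity, $\|\cdot\|$ is $C^\infty$ on an $E_0$-neighborhood of every point of $E_1\setminus\{0\}$. Now apply Lemma~\ref{lem:locality}.
\end{proof}

\begin{thm}\label{thm:partitions} {\bf (Partitions of unity)}
Every open cover of an $M$-polyfold, possibly with boundary and corners, has a subordinate sc-smooth partition of unity.
\end{thm}
\begin{proof}
Let $x\in X$. Choose an open neighborhood $V$ of $x$ whose closure in $X$ lies in a chart and in a member of the cover. Identify the chart with $\cO\subset\bE$ and use the norm of Lemma~\ref{lem:norm}. Choose $\delta>0$ such that $\{u\in\cO\mid\|u-x\|\leq4\delta\}\subset V$, and choose $c\in E_\infty$ with $\|c-x\|<\delta$. Let $\beta:\R\to I$ be smooth, equal to $1$ on $(-\infty,2\delta]$ and to $0$ on $[3\delta,\infty)$. The function $b(u)=\beta(\|u-c\|)$ is sc-smooth on $\bE$. Its restriction to $\cO$ equals $1$ near $x$ and vanishes outside $V$, so it extends by zero to an sc-smooth function on $X$.

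Since $X$ is Lindel\"of, there is a sequence $b_1,b_2,\ldots$ of such functions for which the interiors of the sets $\{b_i=1\}$ cover $X$. The functions $b_i\prod_{l<i}(1-b_l)$ are sc-smooth, have locally finite supports subordinate to the cover, and sum to $1$.
\end{proof}

\end{document}
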